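\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}

\begin{document}
\title{An Elementary Proof of the Tube Property of Harmonic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Csik\'os and M.~Horv\'ath extended Hotelling's theorem to harmonic manifolds: in such a space, the volume of a thin tube about a curve is determined by the radius and the length of the curve. We give a short proof which uses only the first derivative and the convexity of the squared distance, together with Fubini's theorem. It treats all curves at once and gives the value of the volume. The underlying identity is valid in every Riemannian manifold, and it also shortens the proof of the converse theorem.
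\end{abstract}

\maketitle

\section{Introduction}

The study of the volume of tubes about curves goes back to H.~Hotelling \cite{Hotelling}, who found in 1939 that bending a curve in a Euclidean space or a sphere does not change the volume of a thin tube around it. H.~Weyl \cite{Weyl} treated submanifolds of higher dimension, and A.~Gray and L.~Vanhecke \cite{GV} carried the theorem on curves over to the symmetric spaces of rank one. All these spaces are harmonic in the sense of E.~T.~Copson and H.~S.~Ruse \cite{CR}. B.~Csik\'os and M.~Horv\'ath \cite{CH1} proved that Hotelling's theorem holds in every connected harmonic manifold. In a second paper \cite{CH2}, they proved the converse and expressed the volume by the volume density function.

The proof in \cite{CH1} has several stages. The volume element of the tube is computed with Jacobi fields, and the D'Atri property is used to reduce the problem to geodesics. The neighborhood of a short geodesic segment is then compared with the union of two balls, up to an error of second order. Finally, the volume of this union is controlled by a theorem of Z.~I.~Szab\'o \cite{Szabo} on intersections of balls. The paper \cite{CH2} quotes this result. It obtains the value of the volume by moving a half-ball along a geodesic and computing, again with Jacobi fields, the flux of the motion through the boundary of the half-ball. This computation is the closest earlier work to ours, and it can also serve to reprove the theorem for geodesics.

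The purpose of this paper is to give a proof that needs neither the volume element of the tube, nor a flux, nor a reduction to geodesics, nor Szab\'o's theorem. It rests on a fact about functions of one variable: if a function first rises and then falls, then its maximum is its initial value plus its total ascent. We apply this to a truncation of the squared distance between a fixed point $q$ and a point running along the curve, and integrate over $q$.

This is an integrated form of counting upcrossings, the method by which I.~Johnstone and D.~Siegmund \cite{JS} rederived Hotelling's formula on the sphere. Two other ingredients have appeared before in the case of geodesics. The splitting of the neighborhood of a curve into a tube and two half-balls is in \cite[Lemma 1]{CH1}, and the spherical integral in Theorem \ref{thm:formula} occurs in \cite[Section 3]{CH2}. We prove what we need of both.

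The paper is organized as follows. Section \ref{sec:formula} contains a formula for the volume of tubes in an arbitrary Riemannian manifold (Theorem \ref{thm:formula}). In Section \ref{sec:harmonic}, we read off from it the main result, the tube property of harmonic manifolds (Theorem \ref{thm:harmonic}), and the volume of tubes in Damek--Ricci spaces. Section \ref{sec:converse} is not needed for the main result. There we use the same formula to shorten the proof of the converse, and so recover the remaining theorems of \cite{CH1}.

Manifolds are connected, of class $\mathcal C^\infty$, and of dimension $n\geq 2$. They need not be complete or orientable. We write $x_+=\max\{x,0\}$, and $\omega_m$ is the volume of the unit ball of $\mathbb R^m$.

\section{Volume of tubes in a Riemannian manifold}\label{sec:formula}

Let $(M,\langle\,,\rangle)$ be a Riemannian manifold with distance $d$ and exponential map $\Exp$, and let $S_p$ be the unit sphere of $T_pM$. For $\bv\in T_pM$, the \emph{volume density} $\theta(\bv)$ is the absolute value of the Jacobian determinant of $\Exp_p$ at $\bv$. Thus, in polar coordinates $q=\Exp(s\bw)$, $\bw\in S_p$, the volume measure near $p$ is
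\begin{equation}\label{polar}
\mathrm{d}q=s^{n-1}\theta(s\bw)\id\bw\id s.
\end{equation}
For $r$ below the injectivity radius at $p$ and $\bu\in S_p$, we denote by $\mathcal B_r(p)$ the closed geodesic ball, and by
\[
\mathcal H_r(\bu)=\Exp\{\bv\in T_pM\mid \|\bv\|\leq r,\ \langle\bv,\bu\rangle\geq0\}
\]
its half pointing in the direction $\bu$.

\begin{defin}
Let $\gamma$ be a smooth injective regular curve defined on a compact interval. Let $T(\gamma,r)$ consist of the vectors of length at most $r$ that are normal to $\gamma$ at one of its points. If $r$ is small, then $\Exp$ is defined and injective on this set, and its image $\mathcal T(\gamma,r)$ is the \emph{tube} of radius $r$ about $\gamma$.

The manifold has the \emph{tube property} if one function $V$ satisfies $\vol(\mathcal T(\gamma,r))=V(r)\,l$ for every such curve $\gamma$ and all sufficiently small $r$, where $l$ is the length of $\gamma$.
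\end{defin}

The tube does not depend on the parameterization, so we use arc length.

\begin{thm}\label{thm:formula}
Let $\gamma\colon[0,l]\to M$ be a smooth injective unit speed curve. For all sufficiently small $r>0$,
\begin{equation}\label{formula}
\vol(\mathcal T(\gamma,r))=r^{n-1}\int_0^l\!\int_{S_{\gamma(t)}}\langle\bw,\gamma'(t)\rangle_+\,\theta(r\bw)\id\bw\id t
+\vol(\mathcal H_r(\gamma'(0)))-\vol(\mathcal H_r(\gamma'(l))).
\end{equation}
\end{thm}

\begin{proof}
Put $\rho_q(t)=\frac12d(q,\gamma(t))^2$. This is a smooth function of $(q,t)$ for $q$ close to $\gamma(t)$, and the first variation formula gives
\begin{equation}\label{first}
\rho_q'(t)=-\langle\bv,\gamma'(t)\rangle,\qquad\text{where }\bv=\Exp_{\gamma(t)}^{-1}(q).
\end{equation}
Moreover, $\rho_q''(t)=1$ if $q=\gamma(t)$. By compactness, we can choose $\varepsilon>0$ so that $2\varepsilon$ is less than the injectivity radius along $\gamma$, the map $\Exp$ is injective on $T(\gamma,\varepsilon)$, and $\rho_q''(t)>0$ whenever $d(q,\gamma(t))\leq2\varepsilon$. Let $0<r<\varepsilon$. Both sides of \eqref{formula} are additive under subdivision of $\gamma$, so we may assume that $l\leq\varepsilon$.

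Let $N_r$ be the set of points at distance at most $r$ from the curve. If $q\in N_r$, then the whole curve is within distance $2\varepsilon$ of $q$, hence $\rho_q$ is strictly convex on $[0,l]$. Consequently, exactly one of three cases occurs: $\rho_q'(0)>0$, or $\rho_q'$ has a zero, or $\rho_q'(l)<0$. The minimum of $\rho_q$ is attained at $0$, at the zero, or at $l$, respectively. By \eqref{first}, the three cases divide $N_r$ into $\mathcal H_r(-\gamma'(0))$, the tube, and $\mathcal H_r(\gamma'(l))$, the half-balls being taken without their equatorial disks. Therefore
\begin{equation}\label{split}
\vol(N_r)=\vol(\mathcal H_r(-\gamma'(0)))+\vol(\mathcal T(\gamma,r))+\vol(\mathcal H_r(\gamma'(l))).
\end{equation}

To find $\vol(N_r)$, consider the function $f_q=(r^2/2-\rho_q)_+$ on $[0,l]$. It vanishes for $q\notin N_r$. For $q\in N_r$, the strict convexity of $\rho_q$ shows that $f_q$ is continuous and piecewise smooth, nondecreasing up to its maximum, and nonincreasing afterwards. Hence, for every $q\in M$,
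\begin{equation}\label{ascent}
\max f_q=f_q(0)+\int_0^l\big(f_q'(t)\big)_+\id t.
\end{equation}
Here $\max f_q$ is the integral of $s$ over those $s\in[0,r]$ for which $q\in N_s$, and $f_q(0)$ is the same integral with $\mathcal B_s(\gamma(0))$ in place of $N_s$. By \eqref{first}, we have $f_q'(t)=s\langle\bw,\gamma'(t)\rangle$ if $q=\Exp(s\bw)$ with $\bw\in S_{\gamma(t)}$ and $0\leq s<r$, while $f_q'(t)=0$ if $d(q,\gamma(t))>r$. Integrating \eqref{ascent} over $q\in M$, and using Fubini's theorem and \eqref{polar}, we get
\[
\int_0^r s\,\vol(N_s)\id s=\int_0^r s\,\vol(\mathcal B_s(\gamma(0)))\id s
+\int_0^r s^n\int_0^l\!\int_{S_{\gamma(t)}}\langle\bw,\gamma'(t)\rangle_+\,\theta(s\bw)\id\bw\id t\id s.
\]
This holds for all $r\in(0,\varepsilon)$, and the integrands are right continuous in $s$. Differentiating from the right and dividing by $r$ gives
\begin{equation}\label{nbhd}
\vol(N_r)=\vol(\mathcal B_r(\gamma(0)))+r^{n-1}\int_0^l\!\int_{S_{\gamma(t)}}\langle\bw,\gamma'(t)\rangle_+\,\theta(r\bw)\id\bw\id t.
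\end{equation}
As the two halves of $\mathcal B_r(\gamma(0))$ are $\mathcal H_r(\pm\gamma'(0))$, equations \eqref{split} and \eqref{nbhd} yield \eqref{formula}.
\end{proof}

\section{Tube property in harmonic manifolds}\label{sec:harmonic}

Among the classical equivalent definitions of harmonicity (see \cite[Chapter 6]{Besse} or \cite[Section 2.6]{BTV}), we use the following one. The manifold $M$ is \emph{harmonic} if there is a function $\bar\theta$ of one variable such that $\theta(\bv)=\bar\theta(\|\bv\|)$ on a neighborhood of the zero section of $TM$.

\begin{thm}\label{thm:harmonic}
A connected harmonic manifold has the tube property, with
\[
V(r)=\omega_{n-1}r^{n-1}\bar\theta(r).
\]
\end{thm}

\begin{proof}
For small $r$, the two half-balls in \eqref{formula} have the same volume, namely $\frac12n\omega_n\int_0^rs^{n-1}\bar\theta(s)\id s$, so they cancel. In the remaining term, $\theta(r\bw)=\bar\theta(r)$ is constant, and
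\begin{equation}\label{shadow}
\int_{S_p}\langle\bw,\bu\rangle_+\id\bw=\omega_{n-1}\qquad\text{for every }\bu\in S_p,
\end{equation}
because $\langle\bw,\bu\rangle$ is the Jacobian of the orthogonal projection of the hemisphere centered at $\bu$ onto the unit ball of $\bu^\perp$. Thus, $\vol(\mathcal T(\gamma,r))=\omega_{n-1}r^{n-1}\bar\theta(r)\,l$.
\end{proof}

\begin{rem}
The definition of harmonicity is often stated with a function $\bar\theta_p$ that may depend on the base point $p$. The functions $f_q$ show that this makes no difference. Indeed, along any unit speed curve $\gamma$ and for small $r$,
\[
\frac{\mathrm d}{\mathrm dt}\int_0^r s\,\vol(\mathcal B_s(\gamma(t)))\id s=\int_Mf_q'(t)\id q
=\int_0^rs^n\bar\theta_{\gamma(t)}(s)\int_{S_{\gamma(t)}}\langle\bw,\gamma'(t)\rangle\id\bw\id s=0.
\]
Hence the volumes of small balls, and with them the values $\bar\theta_{\gamma(t)}(r)$, do not depend on $t$.
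\end{rem}

Consider a Damek--Ricci space built on a generalized Heisenberg algebra $\mathfrak v\oplus\mathfrak z$ with center $\mathfrak z$, and let $a=\dim\mathfrak v$, $b=\dim\mathfrak z$. By E.~Damek and F.~Ricci \cite{DR}, this space is harmonic of dimension $a+b+1$, and $r^{a+b}\bar\theta(r)=2^{a+b}\sinh^{a+b}(r/2)\cosh^b(r/2)$. Substitution into Theorem \ref{thm:harmonic} gives the formula of \cite[Section 4]{CH1}, as was observed in \cite{CH2}.

\begin{cor}
In this Damek--Ricci space, a tube of small radius $r$ about a curve of length $l$ has volume $\omega_{a+b}2^{a+b}\sinh^{a+b}(r/2)\cosh^b(r/2)\,l$.
\end{cor}

\section{Manifolds with the tube property are harmonic}\label{sec:converse}

The next theorem is the main result of \cite{CH2}. We keep the plan of that paper, an induction on the Taylor coefficients of $\theta$, including a parity argument of L.~Vanhecke \cite{Vanhecke}. Formula \eqref{formula} replaces the estimates on mean curvatures and half-balls used there.

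\begin{thm}\label{thm:converse}
Suppose that $\vol(\mathcal T(\gamma,r))=V(r)\,l$, with a fixed function $V$, for every injective geodesic segment $\gamma$ of length $l$ and all sufficiently small $r$. Then $M$ is harmonic.
\end{thm}

We shall use three standard facts.
\begin{itemize}
\item[(a)] If $\eta$ is the geodesic with $\eta'(0)=\bw$, then $\theta(r\bw)=\theta(-r\eta'(r))$ \cite[Lemma 6.12]{Besse}.
\item[(b)] If $h$ is an even continuous function on $S_p$, and $\int_{S_p}|\langle\bw,\bu\rangle|h(\bw)\id\bw=0$ for all $\bu\in S_p$, then $h=0$ \cite[Proposition 3.4.10]{Groemer}.
\item[(c)] If the Ricci tensor is a constant multiple of the metric, then the metric is real analytic in the atlas of normal coordinates \cite{DK}. (For $n=2$, the curvature is constant.)
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For a unit tangent vector $\bw$, let $a_k(\bw)$ be the coefficient of $r^k$ in the Taylor series of $\theta(r\bw)$. We show by induction that each $a_k$ is constant on the unit sphere bundle. We have $a_0=1$. If $a_0,\dots,a_{k-1}$ are constant, then, locally uniformly in $\bw$,
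\[
\theta(r\bw)=P(r)+a_k(\bw)r^k+O(r^{k+1})
\]
with a fixed polynomial $P$. By (a), $a_k(\bw)=a_k(-\eta'(r))+O(r)$. Letting $r\to0$, we see that $a_k$ is even.

By \eqref{polar}, the volumes of the two half-balls in \eqref{formula} differ by $O(r^{n+k})$. For $\bu\in S_p$, set
\[
c(\bu)=\int_{S_p}\langle\bw,\bu\rangle_+\,a_k(\bw)\id\bw=\frac12\int_{S_p}|\langle\bw,\bu\rangle|\,a_k(\bw)\id\bw.
\]
For every injective unit speed geodesic $\gamma\colon[0,l]\to M$, equations \eqref{formula} and \eqref{shadow} give
\[
\frac1l\int_0^lc(\gamma'(t))\id t=\lim_{r\to0^+}\frac{V(r)-\omega_{n-1}r^{n-1}P(r)}{r^{n-1+k}}.
\]
The right hand side is a number $C$ independent of $\gamma$. Letting $l\to0$, we find that $c\equiv C$. Now \eqref{shadow} and (b), applied to $h=a_k-C/\omega_{n-1}$, show that $a_k\equiv C/\omega_{n-1}$. This completes the induction.

In particular, $a_2(\bw)=-\frac16\mathrm{Ric}(\bw,\bw)$ is constant. By (c), each function $r\mapsto\theta(r\bw)$ is analytic below the injectivity radius. These functions have the same Taylor series at $0$, so they agree on their common domains, and $M$ is harmonic.
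\end{proof}

A harmonic manifold is a D'Atri space, since its density is even, and it is $2$-stein by the Ledger conditions \cite[Section 6.8]{Willmore}. By a theorem of A.~J.~Ledger (see \cite{Eschenburg}), the harmonic locally symmetric spaces are the flat ones and those of rank one. Theorems \ref{thm:harmonic} and \ref{thm:converse} therefore contain Theorems 1, 4, and 5 of \cite{CH1}.

\begin{cor}
The tube property, the tube property for geodesic segments, and harmonicity are equivalent. A manifold with these properties is a $2$-stein D'Atri space. A locally symmetric space has them exactly when it is flat or of rank one.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BTV} J.~Berndt, F.~Tricerri, and L.~Vanhecke, \emph{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces}, Lecture Notes in Mathematics 1598, Springer, 1995.

\bibitem{Besse} A.~L.~Besse, \emph{Manifolds All of Whose Geodesics Are Closed}, Springer, 1978.

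\bibitem{CR} E.~T.~Copson and H.~S.~Ruse, Harmonic Riemannian spaces, \emph{Proc. Roy. Soc. Edinburgh} 60 (1940), 117--133.

\bibitem{CH1} B.~Csik\'os and M.~Horv\'ath, Harmonic manifolds and the volume of tubes about curves, \emph{J. London Math. Soc.} (2) 94 (2016), 141--160. Statements are numbered as in arXiv:1506.02468.

\bibitem{CH2} B.~Csik\'os and M.~Horv\'ath, Harmonic manifolds and tubes, \emph{J. Geom. Anal.} 28 (2018), 3458--3476; arXiv:1705.00311.

\bibitem{DR} E.~Damek and F.~Ricci, A class of nonsymmetric harmonic Riemannian spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 139--142.

\bibitem{DK} D.~M.~DeTurck and J.~L.~Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 14 (1981), 249--260.

\bibitem{Eschenburg} J.-H.~Eschenburg, A note on symmetric and harmonic spaces, \emph{J. London Math. Soc.} (2) 21 (1980), 541--543.

\bibitem{GV} A.~Gray and L.~Vanhecke, The volumes of tubes about curves in a Riemannian manifold, \emph{Proc. London Math. Soc.} (3) 44 (1982), 215--243.

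\bibitem{Groemer} H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{Hotelling} H.~Hotelling, Tubes and spheres in $n$-spaces, and a class of statistical problems, \emph{Amer. J. Math.} 61 (1939), 440--460.

\bibitem{JS} I.~Johnstone and D.~Siegmund, On Hotelling's formula for the volume of tubes and Naiman's inequality, \emph{Ann. Statist.} 17 (1989), 184--194.

\bibitem{Szabo} Z.~I.~Szab\'o, The Lichnerowicz conjecture on harmonic manifolds, \emph{J. Differential Geom.} 31 (1990), 1--28.

\bibitem{Vanhecke} L.~Vanhecke, A note on harmonic spaces, \emph{Bull. London Math. Soc.} 13 (1981), 545--546.

\bibitem{Weyl} H.~Weyl, On the volume of tubes, \emph{Amer. J. Math.} 61 (1939), 461--472.

\bibitem{Willmore} T.~J.~Willmore, \emph{Riemannian Geometry}, Oxford University Press, 1993.

\end{thebibliography}
\end{document}
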